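\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\LL}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\RR}{\mathcal R}
\newcommand{\kx}{K[x]}
\newcommand{\KP}{\operatorname{KP}(\mu)}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Max}{\operatorname{Max}}
\newcommand{\smu}{\sim_\mu}

\title{Key polynomials via Euclidean division}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section*{Introduction}

S. MacLane used key polynomials to build the extensions to $\kx$ of a discrete rank-one valuation on a field $K$ \cite{ML}, and M. Vaqui\'e extended the method to all valuations \cite{V1}. Key polynomials for a valuation $\mu$ on $\kx$ are defined by means of the graded algebra $\G$ of $\mu$.

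For an arbitrary $\mu$, they were classified by E. Nart \cite{N1}. If the set $\KP$ of key polynomials is not empty, his main theorem describes it in terms of any one of its members of minimal degree, and gives a canonical bijection
$$
\KP/\!\smu\ \longrightarrow\ \Max(\Delta)
$$
between the $\mu$-equivalence classes of key polynomials and the maximal ideals of the piece $\Delta$ of grade zero in $\G$. The bijection had been found in \cite{FGMN} in the discrete rank-one case.

In \cite{N1}, the bijection comes at the end of the theory. A valuation on $\kx/(\chi)$ is constructed to show that a key polynomial $\chi$ yields a maximal ideal. Injectivity and surjectivity are then checked separately for commensurable and incommensurable $\mu$, using key polynomials of minimal degree, the structure of $\Delta$, and residual polynomials. The later accounts known to us, such as \cite[Sec.~1]{N2}, quote the classification from \cite{N1}.

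We give a proof of the bijection which needs none of these tools and distinguishes no cases. A single division with remainder in $\kx$ shows that every homogeneous ideal of $\G$ is principal. Hence, the classes of key polynomials are the maximal homogeneous ideals of $\G$. In any commutative ring graded by a group, these ideals correspond to the maximal ideals of the piece of grade zero. The argument also gives the inverse mapping.

The explicit description of $\KP$ becomes short as well. We show at the outset that $\G$ is a polynomial ring in one variable over its algebraic elements. The required properties of units, leading coefficients and residual polynomials are then those of a polynomial ring, and need no separate verification.

Several ingredients have precedents. For one particular ideal, the kernel of the homomorphism of graded algebras attached to two valuations $\mu<\nu$, the division argument goes back to MacLane and Vaqui\'e; see \cite[Thm.~1.15]{V1} and \cite[Sec.~4]{No}. A similar estimate of remainders occurs in \cite[Prop.~2.3]{N1}, and a Euclidean property of graded rings of valuations on $\mathbb C(x)[y]$ is used in \cite{FJ}. Our contribution is to apply the division to all homogeneous ideals, and to derive the classification from it. No novelty is claimed for the general Lemma \ref{sharp}. The choice of $\phi$ in Theorem \ref{poly} and the transcendence argument for its first item are taken from \cite[Thm.~3.2]{N1}. Presentations of $\G$ as a polynomial ring were obtained by other means in \cite{V2} and \cite[Sec.~4]{No}. The proofs of Corollary \ref{bound} and Theorem \ref{empty} follow those of \cite{N1}. No result of these papers is assumed below.

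Section \ref{secG} fixes the notation, and section \ref{secI} proves the bijection. In section \ref{secP} we present $\G$ as a polynomial ring, and in section \ref{secD} we list the key polynomials and compute $\Delta$ and the residue field. Section \ref{secE} recovers the characterization of the valuations with $\KP=\emptyset$. We do not revisit the complements in \cite{N1} on the valuations of $\kx/(\chi)$, on changes of the residual polynomial operator, and on augmentations. References to \cite{N1} use the numbering of the arXiv version.

\section{The graded algebra}\label{secG}

\subsection{Initial terms}
Let $\mu$ be a valuation of any rank on $K(x)$, and let $v$ be its restriction to $K$. The value groups are $\Gamma_v\subset\Gamma_\mu$ and the residue fields are $k_v\subset k_\mu$. We call $\mu/v$ \emph{commensurable} if $\Gamma_\mu/\Gamma_v$ is a torsion group.

For a subring $B\subset K(x)$, put
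$$
\gr(B)=\bigoplus_{\alpha\in\Gamma_\mu}\{b\in B\mid \mu(b)\ge\alpha\}\,/\,\{b\in B\mid\mu(b)>\alpha\}.
$$
We refer to $\alpha$ as the \emph{grade}, and keep the word \emph{degree} for polynomials. The \emph{initial term} $H(b)$ of $b\ne0$ is its class in grade $\mu(b)$, and $H(0)=0$. The mapping $H$ is multiplicative, and its image is the set of homogeneous elements. We obtain three graded domains
$$
\G_v:=\gr(K)\ \subset\ \G:=\gr(\kx)\ \subset\ \gr(K(x)),
$$
whose pieces of grade zero are $k_v\subset\Delta\subset k_\mu$. In the first and the last one, all non-zero homogeneous elements are units.

If $g=g_1+\cdots+g_r$ and $\mu(g_i)\ge\alpha$ for all $i$, then taking classes in grade $\alpha$ gives
\begin{equation}\label{sum}
\sum_{\mu(g_i)=\alpha}H(g_i)=
\begin{cases}
H(g),&\text{if }\mu(g)=\alpha,\\
0,&\text{if }\mu(g)>\alpha.
\end{cases}
\end{equation}

Since $\Gamma_\mu$ is totally ordered, the lowest component of a product in $\G$ is the product of the lowest components, and likewise for the highest ones. This has two standard consequences.

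\begin{enumerate}
\item[(G1)] Divisors of non-zero homogeneous elements, and in particular units, are homogeneous.
\item[(G2)] A proper homogeneous ideal $P$ is prime if any two homogeneous elements outside $P$ have their product outside $P$.
\end{enumerate}

For (G2), take two arbitrary elements outside $P$, delete their components lying in $P$, and look at the lowest component of the product.

\subsection{Key polynomials and residual ideals}
For $f,g\in\kx$, we write $f\smu g$ if $H(f)=H(g)$.

\begin{definition}
A non-zero $f\in\kx$ is \emph{$\mu$-minimal} if it has the least degree among the non-zero polynomials whose initial term lies in $H(f)\G$. A \emph{key polynomial} is a monic $\mu$-minimal polynomial $\chi$ such that $H(\chi)\G$ is a prime ideal.

The \emph{residual ideal} of $f$ is $\RR(f)=H(f)\G\cap\Delta$.
\end{definition}

\section{Key polynomials and homogeneous ideals}\label{secI}

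In this section, we pass from $\KP$ to $\Max(\Delta)$ through the homogeneous ideals of $\G$.

\begin{lemma}\label{division}
Let $J$ be a non-zero homogeneous ideal of $\G$, and let $g$ be a non-zero polynomial of least degree with $H(g)\in J$. Then $J=H(g)\G$. Moreover, any two monic polynomials with this property are $\mu$-equivalent.
\end{lemma}

\begin{proof}
Take $f\ne0$ with $H(f)\in J$, and write $f=ag+r$ with $\deg(r)<\deg(g)$.

Suppose that $\mu(r)\le\mu(f)$. Then $r\ne0$ and $\mu(ag)\ge\mu(r)$. Applied to $r=f-ag$, equation (\ref{sum}) shows that $H(r)$ is $H(f)$, or $-H(ag)$, or their sum. Thus $H(r)\in J$, against the choice of $g$.

Therefore $\mu(r)>\mu(f)$, so that $H(f)=H(a)H(g)$. If $f$ and $g$ are monic of the same degree, then $a=1$.
\end{proof}

\begin{corollary}\label{primes}
The mapping $\chi\mapsto H(\chi)\G$ induces a bijection from $\KP/\!\smu$ onto the set of non-zero homogeneous prime ideals of $\G$. The class corresponding to $P$ consists of the monic polynomials of least degree whose initial term lies in $P$.
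\end{corollary}

\begin{proof}
A key polynomial with $H(\chi)\G=P$ has this least degree, by definition. Conversely, monic polynomials of least degree with initial term in $P$ exist, because non-zero constants give units of $\G$. By Lemma \ref{division}, they all have the same initial term, and it generates $P$. Hence they are key polynomials, and they form one class.
\end{proof}

A \emph{maximal homogeneous ideal} is a maximal element in the set of proper homogeneous ideals.

\begin{lemma}\label{sharp}
The mapping $J\mapsto J\cap\Delta$ is a bijection from the set of maximal homogeneous ideals of $\G$ onto $\Max(\Delta)$.
\end{lemma}

\begin{proof}
For $\LL\in\Max(\Delta)$, let $\LL^\sharp$ be the sum of all homogeneous ideals $J$ with $J\cap\Delta\subset\LL$. One of them is $\LL\G$, and taking the piece of grade zero commutes with sums of homogeneous ideals. Hence $\LL^\sharp\cap\Delta=\LL$. In particular, the ideals $\LL^\sharp$ are proper, and none of them contains another.

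Every proper homogeneous ideal $J$ lies in some $\LL^\sharp$: take $\LL\supset J\cap\Delta$. Thus, the $\LL^\sharp$ are exactly the maximal homogeneous ideals.
\end{proof}

\begin{theorem}[{\cite[Thm.~6.7]{N1}}]\label{main}
If $\KP\ne\emptyset$, then $\RR$ induces a bijection
$$
\KP/\!\smu\ \longrightarrow\ \Max(\Delta).
$$
The class corresponding to $\LL\in\Max(\Delta)$ consists of the monic polynomials $\chi$ of least degree such that $\RR(\chi)\subset\LL$.
\end{theorem}

\begin{proof}
By Corollary \ref{primes} and Lemma \ref{sharp}, we get the bijection once we know that the maximal homogeneous ideals are the non-zero homogeneous prime ideals.

Let $J$ be a maximal homogeneous ideal. It is non-zero, because a key polynomial provides a non-zero proper homogeneous ideal. If $h\notin J$ is homogeneous, then $J+h\G=\G$, so that $hh'\in J$ forces $h'\in J$. By (G2), $J$ is prime.

Conversely, let $P$ be a non-zero homogeneous prime ideal contained in a proper homogeneous ideal $J$. By Lemma \ref{division}, $P=p\G$ and $J=h\G$, say with $p=hc$. As $h$ is not a unit, $p$ does not divide $c$. Hence $p$ divides $h$, and $P=J$.

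The last assertion follows from Corollary \ref{primes}, because $\RR(\chi)\subset\LL$ is equivalent to $H(\chi)\in\LL^\sharp$.
\end{proof}

\section{The graded algebra as a polynomial ring}\label{secP}

Let $\A$ be the subring of all elements of $\G$ which are algebraic over the field of fractions of $\G_v$. By the transitivity of algebraic extensions, any element of $\G\setminus\A$ is transcendental over $\A$.

\begin{lemma}\label{alg}
A non-zero homogeneous $h\in\A$, of grade $\alpha$, satisfies an equation
\begin{equation}\label{rel}
h^m+H(a_1)h^{m-1}+\cdots+H(a_m)=0,
\end{equation}
where $m\ge1$, $a_i\in K$, $a_m\ne0$, and $v(a_i)=i\alpha$ whenever $a_i\ne0$.

In particular, $h$ is a unit of $\G$ and $m\alpha\in\Gamma_v$. If $\alpha=0$, then $h$ is algebraic over $k_v$.
\end{lemma}

\begin{proof}
Take a relation $\sum c_ih^i=0$ with $c_i\in\G_v$ not all zero. By retaining a single grade, we may assume that the $c_i$ are homogeneous and that all non-zero terms have the same grade. Division by the leading coefficient and by a power of $h$ gives (\ref{rel}). This equation shows that $h$ divides the unit $H(a_m)$.
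\end{proof}

Write $\kx_n$ for the set of polynomials of degree less than $n$, including $0$. If $\phi$ has degree $n\ge1$, each $f\in\kx$ has a unique \emph{$\phi$-expansion} $f=\sum_sf_s\phi^s$ with $f_s\in\kx_n$.

\begin{theorem}\label{poly}
Suppose $\A\ne\G$, and let $n$ be the least degree of a polynomial whose initial term is not in $\A$. Take any monic $\phi$ of degree $n$ with $q:=H(\phi)\notin\A$.
\begin{enumerate}
\item For every non-zero $f=\sum_sf_s\phi^s$, we have $\mu(f)=\min_s\mu(f_s\phi^s)$ and
\begin{equation}\label{exp}
H(f)=\sum_{s\in I(f)}H(f_s)q^s,\qquad I(f):=\{s\mid\mu(f_s\phi^s)=\mu(f)\}.
\end{equation}
\item $\G=\A[q]$ is a polynomial ring over $\A$. Its units are the elements $H(a)$ with $a\in\kx_n$, $a\ne0$.
\item The possible choices of $\phi$ are exactly the key polynomials of minimal degree.
\end{enumerate}
\end{theorem}

\begin{proof}
All $H(f_s)$ belong to $\A$, and $q$ is transcendental over $\A$. Hence, the sum of the $H(f_s)q^s$ over the indices which minimize $\mu(f_s\phi^s)$ is non-zero. Now (1) follows from (\ref{sum}), and it gives $\G=\A[q]$.

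The elements $H(a)$ in (2) are units by Lemma \ref{alg}. Conversely, a unit is of the form $H(f)$ by (G1), and it has degree zero in $q$. By (\ref{exp}), it equals $H(f_0)$.

The ideal $q\G$ is prime because $\A$ is a domain, and it contains none of the units $H(a)$. Thus, $\phi$ is a key polynomial. For any key polynomial $\chi$, the element $H(\chi)$ is not a unit, so that $H(\chi)\notin\A$ by Lemma \ref{alg}. Hence $\deg(\chi)\ge n$, and $\chi$ is a possible choice of $\phi$ if $\deg(\chi)=n$.
\end{proof}

\begin{corollary}\label{exist}
We have $\KP=\emptyset$ if and only if $\A=\G$, and if and only if all non-zero homogeneous elements of $\G$ are units.
\end{corollary}

\begin{proof}
The first condition implies the second by Theorem \ref{poly}, the second implies the third by Lemma \ref{alg}, and the third obviously implies the first.
\end{proof}

From here to the end of section \ref{secD}, we assume $\KP\ne\emptyset$ and fix an arbitrary key polynomial $\phi$ of minimal degree $n$. Theorem \ref{poly} applies to it. For $f\ne0$, let $\ell(f)=\max I(f)$ be the degree of $H(f)$ as a polynomial in $q$.

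\begin{proposition}\label{minimal}
A non-zero $f\in\kx$ is $\mu$-minimal if and only if $\deg(f)=n\,\ell(f)$.
\end{proposition}

\begin{proof}
Put $\ell=\ell(f)$. Any non-zero $g$ with $H(g)\in H(f)\G$ has $\deg(g)\ge n\,\ell(g)\ge n\ell$. It suffices to show that this bound is attained.

The leading coefficient $H(f_\ell)$ of $H(f)$ is a unit, so there exists $g$ with $H(g)=H(f_\ell)^{-1}H(f)$. This is a monic polynomial in $q$ of degree $\ell$; that is, $\ell(g)=\ell$ and $H(g_\ell)=1$. By (\ref{exp}), the polynomial
$$
\phi^\ell+\sum_{s\in I(g),\ s<\ell}g_s\phi^s
$$
has the same initial term as $g$, and its degree is $n\ell$.
\end{proof}

\begin{corollary}[{\cite[Thm.~3.9]{N1}}]\label{bound}
Every monic non-constant $f\in\kx$ satisfies $\mu(f)/\deg(f)\le\mu(\phi)/n$ in $\Gamma_\mu\otimes\Q$, with equality exactly when $f$ is $\mu$-minimal.
\end{corollary}

\begin{proof}
If $d=\deg(f)$, the top term in the $\phi$-expansion of $f^n$ is $\phi^d$. By Theorem \ref{poly}, $n\mu(f)\le d\mu(\phi)$, with equality exactly when $d=\ell(f^n)=n\,\ell(f)$.
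\end{proof}

\section{Description of the key polynomials}\label{secD}

In view of Proposition \ref{minimal}, it remains to find the homogeneous prime elements of $\A[q]$.

Let $\Gamma_n$ be the group of grades of the units of $\G$, and let $e\le\infty$ be the order of $\mu(\phi)$ in $\Gamma_\mu/\Gamma_n$. By Theorem \ref{poly} and Lemma \ref{alg}, the group $\Gamma_\mu$ is generated by $\Gamma_n$ and $\mu(\phi)$, and $\Gamma_n/\Gamma_v$ is torsion. Hence, $e$ is finite if and only if $\mu/v$ is commensurable. If $s,t\in I(f)$, then $(s-t)\mu(\phi)=\mu(f_t)-\mu(f_s)\in\Gamma_n$. Therefore,
\begin{equation}\label{cong}
s\equiv t\pmod e\qquad\text{for all }s,t\in I(f),
\end{equation}
which means $s=t$ if $e=\infty$.

Put $\kappa=\A\cap\Delta$. By Lemma \ref{alg} and Theorem \ref{poly}, $\kappa$ is the algebraic closure of $k_v$ in $\Delta$, and it consists of $0$ and the units of grade zero. Thus, it is a field, whose non-zero elements are the $H(a)$ with $a\in\kx_n$, $\mu(a)=0$. Polynomials of value zero whose initial terms are linearly independent over $k_v$ are linearly independent over $K$, by (\ref{sum}). Hence $[\kappa:k_v]\le n$.

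\subsection{The incommensurable case}
If $\mu/v$ is incommensurable, then $\A\ne\G$ by Lemma \ref{alg}, so the assumption $\KP\ne\emptyset$ holds automatically.

\begin{theorem}[{cf.\ \cite[Thm.~4.2]{N1}}]\label{incomm}
If $\mu/v$ is incommensurable, each non-zero homogeneous element of $\G$ is uniquely of the form $\epsilon q^s$, with $\epsilon\in\G^*$ and $s\ge0$. Moreover, $\kappa=\Delta=k_\mu$ and
$$
\KP=\{\phi+a\mid a\in\kx_n,\ \mu(a)>\mu(\phi)\}.
$$
\end{theorem}

\begin{proof}
The first assertion follows from (\ref{exp}) and (\ref{cong}). By Lemma \ref{division}, the non-zero homogeneous ideals are the $q^s\G$, and only $q\G$ is prime. By Corollary \ref{primes}, the key polynomials are the monic polynomials of degree $n$ which are $\mu$-equivalent to $\phi$.

An element of $k_\mu^*$ is a quotient $H(f)/H(g)$ with $\mu(f)=\mu(g)$. Since $e=\infty$, the grade of $\epsilon q^s$ determines $s$. Hence this quotient is a unit of $\G$ of grade zero, and it belongs to $\kappa$.
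\end{proof}

\subsection{The commensurable case}
Suppose $e<\infty$. Choose $u\in\kx_n$ with $\mu(u\phi^e)=0$, and put
$$
\xi=H(u)q^e\in\Delta.
$$
Being a non-constant polynomial in $q$, this element is transcendental over $\A$. Let $\M$ be the multiplicative monoid of monic polynomials in $\kappa[y]$ with non-zero constant term.

\begin{theorem}[{\cite[Thms.~4.5, 4.6, 5.3]{N1}}]\label{normal}
For every non-zero $f\in\kx$, there is a unique triple $(\epsilon,s,R)\in\G^*\times\Z_{\ge0}\times\M$ such that
$$
H(f)=\epsilon\,q^s\,R(\xi).
$$
Moreover, $\Delta=\kappa[\xi]$ and $k_\mu=\kappa(\xi)$.
\end{theorem}

\begin{proof}
Let $s=\min I(f)$. By (\ref{exp}) and (\ref{cong}),
$$
H(f)=q^s\sum_{j=0}^dc_j\xi^j,\qquad
c_j=\begin{cases}H(f_{s+je})H(u)^{-j},&\text{if }s+je\in I(f),\\0,&\text{otherwise,}\end{cases}
$$
where $s+de=\ell(f)$. The non-zero $c_j$, which include $c_0$ and $c_d$, are units of the same grade $\mu(f)-s\mu(\phi)$. So we may take $\epsilon=c_d$ and $R=\sum_j(c_j/c_d)y^j$.

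In any such expression, $s$ is the order of $H(f)$ in $q$. The transcendence of $\xi$ then determines $\epsilon R\in\A[y]$, whose leading coefficient is $\epsilon$. This proves uniqueness.

Finally, if $\epsilon\in\G^*$, $t\in\Z$, and $\epsilon q^t$ has grade zero, then $e\mid t$ and $\epsilon q^t\in\kappa^*\xi^{t/e}$. Applied to $H(f)$ with $\mu(f)=0$, this gives $\Delta=\kappa[\xi]$. Applied to $H(f)/H(g)$ with $\mu(f)=\mu(g)$, it gives $k_\mu=\kappa(\xi)$.
\end{proof}

We write $s(f)=s$ and $R(f)=R$. The formula for the $c_j$ shows that $R(f)$ is the \emph{residual polynomial} of \cite[Def.~5.1]{N1}. Note that $\ell(f)=s(f)+e\deg R(f)$.

\begin{theorem}[{\cite[Props.~6.3, 6.6]{N1}}]\label{list}
A monic $\chi\in\kx$ is a key polynomial precisely in the following two cases:
\begin{enumerate}
\item[(a)] $\deg(\chi)=n$ and $\chi\smu\phi$. Then $R(\chi)=1$ and $\RR(\chi)=\xi\Delta$.
\item[(b)] $s(\chi)=0$, $R(\chi)$ is irreducible in $\kappa[y]$, and $\deg(\chi)=en\deg R(\chi)$. Then $\RR(\chi)=R(\chi)(\xi)\Delta$.
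\end{enumerate}
Every monic irreducible $\psi\in\kappa[y]$, $\psi\ne y$, is the residual polynomial of a key polynomial. Two key polynomials are $\mu$-equivalent if and only if they have the same residual polynomial.
\end{theorem}

\begin{proof}
By Theorem \ref{normal}, the mapping $(\epsilon,s,R)\mapsto\epsilon q^sR(\xi)$ is an isomorphism from $\G^*\times\Z_{\ge0}\times\M$ onto the monoid of non-zero homogeneous elements of $\G$. By (G1) and (G2), divisibility and primality of homogeneous elements may be tested in this monoid. Now, $\M$ is the free commutative monoid on the monic irreducible polynomials $\psi\ne y$. Hence, $q$ and the elements $\psi(\xi)$ represent the homogeneous primes up to units, without repetition. Together with Corollary \ref{primes}, this gives the last two assertions.

By Proposition \ref{minimal}, $\chi$ is a key polynomial if and only if $H(\chi)$ is associate to one of these primes and $\deg(\chi)=n\,\ell(\chi)$. For the prime $q$, this amounts to (a), by Lemma \ref{division}. For the primes $\psi(\xi)$, it is (b).

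The proper ideal $\RR(\chi)$ contains $\xi$ in case (a), and $R(\chi)(\xi)$ in case (b). Each of these elements generates a maximal ideal of $\Delta=\kappa[\xi]$, so it generates $\RR(\chi)$.
\end{proof}

\subsection{Unique factorization}
The next result holds whether or not $\mu/v$ is commensurable.

\begin{corollary}[{\cite[Thm.~6.8]{N1}}]
Choose one key polynomial in each $\mu$-equivalence class. Their initial terms represent the homogeneous prime elements of $\G$ up to units, without repetition. Every non-zero homogeneous element is, in a unique way, a unit times a finite product of them.
\end{corollary}

\begin{proof}
The first assertion is Corollary \ref{primes}. By Theorems \ref{incomm} and \ref{normal}, the monoid of non-zero homogeneous elements modulo units is $\Z_{\ge0}$ or $\Z_{\ge0}\times\M$, and both are free on their primes.
\end{proof}

\section{Valuations without key polynomials}\label{secE}

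We now drop the assumption $\KP\ne\emptyset$.

\begin{theorem}[{\cite[Thms.~4.3, 4.4]{N1}}]\label{empty}
Each of the following conditions implies all the others:
\begin{enumerate}
\item $\KP=\emptyset$;
\item $\A=\G$;
\item all non-zero homogeneous elements of $\G$ are units;
\item $\Gamma_\mu/\Gamma_v$ is torsion and $k_\mu$ is algebraic over $k_v$;
\item the quotient $\mu(f)/\deg(f)$ attains no maximum on the monic non-constant polynomials.
\end{enumerate}
When they hold, $\Delta=k_\mu$.
\end{theorem}

\begin{proof}
Corollary \ref{exist} gives the equivalence of (1), (2) and (3). Assume these conditions. Every element $H(f)/H(g)$ of $k_\mu$ lies in $\G$ by (3), so that $k_\mu=\Delta$. Then (4) follows from Lemma \ref{alg}.

Conversely, assume (4) and take $f\ne0$. There are $m\ge1$ and $a\in K^*$ with $\mu(af^m)=0$. Since $H(a)H(f)^m\in k_\mu$ is algebraic over $k_v$, we get $H(f)\in\A$. This proves (2).

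Assume (2), let $f$ be monic and non-constant, and take an equation (\ref{rel}) for $h=H(f)$. The polynomial $g=f^m+a_1f^{m-1}+\cdots+a_m$ is monic of degree $m\deg(f)$, and $\mu(g)>m\mu(f)$ by (\ref{sum}). This proves (5). Finally, (5) implies (1) by Corollary \ref{bound}.
\end{proof}

\end{document}
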